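# Baryonium $X(1835)$: complete six-quark equations and an optimal mass bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relativistic six-quark equations for nonstrange baryonia are completed by including every pairing of quarks and antiquarks with its color and spin projectors. In the leading-singularity approximation they are solved in closed form. Without this approximation, we prove that a color singlet of $n$ quarks and $n$ antiquarks with pair forces of coupling $g$ obeys $M(g)\ge nM_2(\kappa g)$, where $M_2$ is the lowest $q\bar q$ mass and $\kappa=(N_c+n-1)/N_c$. The constant $\kappa$ is optimal. With the pair amplitudes from which Gerasyuta and Matskevich obtained 16 baryonium masses, neither treatment has a pole below the six-quark threshold, 2460 MeV. For any coupling that leaves the pairs unbound, the exact masses exceed 2058 MeV. Hence $X(1835)$ is not a bound state of these forces.

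## I. Introduction.

The $p\bar p$ threshold enhancement in $J/\psi\to\gamma p\bar p$ [1] and the resonance $X(1835)$ in $J/\psi\to\gamma\eta'\pi^+\pi^-$ [2] were both discovered by BES. Later BESIII data show that mesonic line shapes are distorted at the $p\bar p$ threshold [3].

The usual explanations are a $0^{-+}$ baryonium [4] and final-state rescattering [5]. The $q^3\bar q^3$ system has been studied with the chromomagnetic interaction [6], flux tubes [7], constituent quark potentials [8] and QCD sum rules [9]. These methods estimate masses but do not bound them from below.

Gerasyuta and Matskevich built relativistic six-quark equations from dispersion relations in the pair energies [10]. For baryonia they obtained 16 masses between 1770 and 2455 MeV, one of them at 1835 MeV [11]. They later treated heavy and strange baryonia [12]. The calculation of Ref. [11] makes three simplifications:

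- Configurations with several interacting $q\bar q$ pairs are dropped.
- The coefficient of a diagram counts permutations and contains no color or spin overlap.
- Only the leading singularities are kept.

Rigorous few-body lower bounds are provided by the Hall–Post inequalities [13, 14]. For $2n$ nonrelativistic particles they exclude binding below $1/n$ of the critical two-body coupling [15]. There are versions for semirelativistic bosons [16], baryons [17] and nonrelativistic tetraquarks with color mixing [14]. We know of none for relativistic multiquarks with coupled color channels.

In this paper the three simplifications are removed. In Sec. II we write the complete equations and solve them in the leading-singularity approximation. In Sec. III we drop that approximation and prove an optimal relativistic mass bound. For baryonia it excludes binding up to $3/5$ of the critical two-body coupling, against $1/3$ for the Hall–Post bound. Sec. IV gives the consequences for the spectrum and for $X(1835)$.

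## II. Six-quark amplitudes with color recoupling.

We set the quark mass $m=1$. The input is the set of pair amplitudes of Ref. [11],

$$a_r(\sigma)=\frac{G_r^2(\sigma)}{1-B_r(\sigma)},\qquad B_r(\sigma)=\int_4^\Lambda\frac{ds'}{\pi}\,\frac{\rho_r(s')G_r^2(s')}{s'-\sigma}.\tag{1}$$

The channels $r=1,2$ are color-singlet $q\bar q$ pairs with $J^P=0^-,1^-$. The channels $r=3,4$ are antitriplet diquarks with $J^P=0^+,1^+$. The amplitudes do not depend on flavor, and annihilation is omitted. Table V of Ref. [11] gives

$$\rho_1G_1^2=\frac g3(s'-2)\sqrt{1-4/s'},\qquad \rho_2G_2^2=\frac g9(s'+2)\sqrt{1-4/s'},\tag{2}$$

together with $B_3=B_1/2$ and $B_4=B_2/2$. For $0\le\sigma\le4$ these functions increase with $\sigma$, and $B_2\le B_1$.

Let $P_{ij}$ project a $q\bar q$ pair on the color singlet. Let $Q_{ij}$ project a $qq$ or $\bar q\bar q$ pair on antisymmetric color. Each is set to zero on pairs of the other kind. For $N_c\ge2$ colors define

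$$w_{ij}=P_{ij}+\frac{Q_{ij}}{N_c-1},\qquad S_i=\sum_{j\ne i}w_{ij}.$$

The relative weight is that of one-gluon exchange. For $N_c=3$ the four channels combine into the operator

$$b_{ij}=w_{ij}\left(B_1\Pi^0_{ij}+B_2\Pi^1_{ij}\right),\qquad 0\le b_{ij}\le B_1w_{ij},\tag{3}$$

where $\Pi^0$ and $\Pi^1$ project on pair spin 0 and 1.

We first need a sum rule for a color singlet of $n$ quarks and $n$ antiquarks. On such a state the color generators add up to zero, so

$$\sum_{j\ne i}2T_i\cdot T_j=-N_c+1/N_c .$$

For a $q\bar q$ pair $2T_i\cdot T_j=1/N_c-N_cP_{ij}$. For a like pair $2T_i\cdot T_j=1-1/N_c-2Q_{ij}$. Substitution gives $N_c\sum_jP_{ij}+2\sum_jQ_{ij}=N_c+n-1$, and therefore

$$S_i=\kappa-\frac{N_c-2}{N_c(N_c-1)}\sum_jQ_{ij}\le\kappa,\qquad \kappa=\frac{N_c+n-1}{N_c}.\tag{4}$$

The resulting inequality for $\sum_jP_{ij}$ is known in quantum information theory as singlet monogamy [18]. In the rest of this section $n=N_c=3$ and $\kappa=5/3$.

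Let $\mu$ be a set of disjoint pairs. The subamplitude $A_\mu$ collects the diagrams whose last interactions occur exactly in the pairs of $\mu$. It is a vector in color, spin and flavor space. There are $15+45+15=75$ nonempty sets $\mu$, and they include the three-meson configurations. We put $A_\emptyset=\lambda$, the current.

Let $\mathcal N(\mu)$ be the set of pairs that are not in $\mu$ but contain a particle of $\mu$. If the final rescattering chain of each pair of $\mu$ is removed from a diagram, the new last interactions lie in $\mathcal N(\mu)$. Conversely, every such diagram can be extended by these chains.

As in Ref. [11], smooth functions are evaluated at the central point $s_0=(s+24)/15$ of the Dalitz plot, where $s$ is the total mass squared. We also evaluate at $s_0$ the denominators $1-B_r$ under the angular averages, and we check this additional step in Sec. IV. The complete equations are then

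$$A_\mu=\prod_{e\in\mu}\frac{b_e}{1-b_e}\;\alpha_\mu,\qquad \alpha_\mu=\sum_{\nu\subset\mathcal N(\mu)}A_\nu .\tag{5}$$

Here and below $\nu$ runs over sets of disjoint pairs, including the empty set. Equations (13)–(17) of Ref. [11] correspond to keeping some of these terms and replacing the overlaps of the projectors by unity. The true overlaps can be small. For example, with quarks $1,2,3$ and antiquarks $4,5,6$, one has $P_{14}P_{15}P_{14}=P_{14}/9$.

The system (5) can be solved exactly. Operators of disjoint pairs commute, so $b_\nu=\prod_{e\in\nu}b_e$ is well defined. For a set $X$ of particles let

$$D[X]=\sum_{\nu\ \text{within}\ X}(-1)^{|\nu|}\,b_\nu ,\tag{6}$$

and write $D$ when $X$ contains all six. If $\bar\mu$ denotes the particles outside $\mu$, the total amplitude and the subamplitudes are

$$A=\sum_\mu A_\mu=D^{-1}\lambda,\qquad A_\mu=b_\mu D[\bar\mu]\,A .\tag{7}$$

This is an application of the Cartier–Foata inversion formula [19], and $D$ is an operator version of the matching polynomial [20].

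To verify Eq. (7), write it as $A_\mu=\sum_{\nu\supset\mu}(-1)^{|\nu|-|\mu|}b_\nu A$. The alternating sum over the subsets of a nonempty set vanishes. For any set $\mathcal N$ of pairs we therefore have

$$\sum_{\mu\subset\mathcal N}A_\mu=\sum_{\nu\cap\mathcal N=\emptyset}(-1)^{|\nu|}b_\nu A .\tag{8}$$

If $\mathcal N$ contains all pairs, the right side is $A$. If $\mathcal N$ is empty, it is $DA=\lambda$. If $\mathcal N=\mathcal N(\mu)$, the allowed pairs are those of $\mu$ and those within $\bar\mu$. Then $\alpha_\mu=\prod_{e\in\mu}(1-b_e)\,D[\bar\mu]A$, and Eq. (5) holds. The solution is unique for small $g$ and rational in $g$, which fixes it at all couplings. Thus poles can occur only where $D$ has a zero eigenvalue.

We next compute $D$ for a spin-independent loop, $b_{ij}=b\,w_{ij}$. A color singlet is an $SU(3)$-invariant operator on the color space of three quarks. A basis is given by the matrix units $e^R_{pq}$, where $R=1,8,10$ has dimension $d_R$. The labels $p,q$ specify the color of the pairs 12 and 45, of dimension $d_p=3$ or 6. Only $\bar3$ occurs for $R=1$, only $6$ for $R=10$, and both for $R=8$.

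The projector $P_{36}$ acts as $e\mapsto\frac13(\mathrm{tr}_3\,e)\otimes1$. By Schur's lemma, $\mathrm{tr}_3\,e^R_{pq}$ is $\delta_{pq}d_R/d_p$ times the projector on $p$. In the normalized state $e^R_{pq}$ this gives

$$\langle P_{36}\rangle=\delta_{pq}\frac{d_R}{3d_p},\qquad \langle P_{25}P_{36}\rangle=\langle P_{14}P_{25}P_{36}\rangle=\delta_{pq}\frac{d_R}{27}.\tag{9}$$

The operator $D$ commutes with separate permutations of quarks and antiquarks. It is therefore a number $D_R$ on each block $R\otimes\bar R$. Collecting equivalent terms in Eq. (6), we find that $D_R$ is the average over $p,q$ of

$$\left(1-\tfrac{3b}2Q_{12}\right)\left(1-\tfrac{3b}2Q_{45}\right)-9b\left(1-\tfrac b2Q_{12}\right)\left(1-\tfrac b2Q_{45}\right)P_{36}+18b^2P_{25}P_{36}-6b^3P_{14}P_{25}P_{36}.$$

With Eq. (9) the result is

$$\begin{aligned}D_1&=1-4b+\tfrac{47}{12}b^2-\tfrac{17}{36}b^3,\\ D_8&=1-\tfrac92b+\tfrac{251}{48}b^2-\tfrac{25}{18}b^3,\\ D_{10}&=1-5b+\tfrac{20}3b^2-\tfrac{20}9b^3 .\end{aligned}\tag{10}$$

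The first positive zeros are $0.3968$, $0.3545$ and $0.3271$, respectively.

For $J=3$ every pair has spin 1, so Eq. (10) applies directly with $b=B_2(s_0)$. The Pauli principle allows $R=1$, which is $\Delta\bar\Delta$, and the hidden-color state $R=8$, in which each triplet has isospin $1/2$.

The other spins are controlled by monotonicity, in an operator form of an argument known for scalar weights [21]. Let $X$ be the four particles other than $i,j$. Then

$$D=D\big|_{b_{ij}=0}-b_{ij}D[X],$$

and $b_{ij}$ commutes with $D[X]$. On color singlets Eq. (4) gives

$$\sum_{e\subset X}w_e=\frac12\sum_kS_k-S_i-S_j+w_{ij}=\frac53+w_{ij}+\frac16Q_{ij}-\frac16\sum_{e\subset X}Q_e\le\frac83 .$$

The two-pair terms of $D[X]$ are nonnegative. Hence $D[X]\ge1-\frac83B_1\ge0$ whenever $B_1\le3/8$ and $0\le b_e\le B_1w_e$. Raising the $b_e$ one at a time to $B_1w_e$ can then only lower $D$. We conclude that, for every spin and isospin,

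$$D\ge\min_RD_R\big(B_1(s_0)\big)>0\qquad\text{if}\quad B_1(s_0)\le0.327 .\tag{11}$$

## III. Six-quark amplitudes beyond the leading singularities.

We now keep the full momentum dependence and all partial waves. The amplitudes (1) are the exact scattering amplitudes of the two-body mass-squared operator

$$M_{ij}^2=s_{ij}+v_{ij},\qquad v_{ij}=-\sum_r|G_r\rangle\langle G_r| .$$

The scalar product in channel $r$ has the measure $\rho_r\,ds_{ij}/\pi$, and $G_r$ is cut off at $\Lambda$. Indeed, the Lippmann–Schwinger series is geometric with ratio $B_r$.

For $0\le\sigma\le4$ the Cauchy–Schwarz inequality gives

$$|\langle G_r|\psi\rangle|^2\le B_r(\sigma)\,\langle\psi|s_{ij}-\sigma|\psi\rangle .$$

The channels are orthogonal, so with $b=B_1(\sigma)$ we obtain

$$v_{ij}\ge-b\,w_{ij}\,(s_{ij}-\sigma).\tag{12}$$

Only Eq. (12) is used below. In the meson channel it says that the pair has no state below $\sigma$ when the coupling is raised to $g/b$. It therefore holds for any other off-shell extension that is linear in $g$ and has the same two-body poles as Eq. (1) at each coupling.

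We consider the two standard ways of embedding a relativistic pair force in a many-body system [22, 23]. In the instant form, with $\sum_i\mathbf p_i=0$ and $E_i=\sqrt{1+\mathbf p_i^2}$, the mass operator is

$$M=\sum_iE_i+\sum_{i<j}V_{ij},\qquad V_{ij}=\sqrt{M_{ij}^2+\mathbf q_{ij}^2}-\sqrt{s_{ij}+\mathbf q_{ij}^2},\tag{13}$$

where $\mathbf q_{ij}=\mathbf p_i+\mathbf p_j$. The Bakamjian–Thomas construction makes this theory exactly Poincaré invariant. The resolvent of $M$ sums all pair rescatterings.

In the front form, with $\sum_ix_i=1$, $\sum_i\mathbf k_i=0$ and $x_{ij}=x_i+x_j$, one has the quadratic form

$$M^2=\sum_i\frac{1+\mathbf k_i^2}{x_i}+\sum_{i<j}\frac{v_{ij}}{x_{ij}} .\tag{14}$$

The Wigner and Melosh spin rotations commute with $w_{ij}$ and $s_{ij}$, so they do not affect Eq. (12).

**Mass bound.** *Let $0\le\sigma\le4$, and let every pair obey Eq. (12) with $\kappa b\le1$. Then in both forms every color singlet of $n$ quarks and $n$ antiquarks satisfies*

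$$M\ge n\sqrt\sigma .\tag{15}$$

In the instant form, Eq. (12) reads $M_{ij}^2\ge(1-bw_{ij})s_{ij}+bw_{ij}\sigma$. The operators on the right commute, and $0\le bw_{ij}\le1$. We add $\mathbf q_{ij}^2$ and use first the operator monotonicity of the square root and then its concavity:

$$\sqrt{M_{ij}^2+\mathbf q_{ij}^2}\ge(1-bw_{ij})\sqrt{s_{ij}+\mathbf q_{ij}^2}+bw_{ij}\sqrt{\sigma+\mathbf q_{ij}^2}.$$

The first root on the right equals $E_i+E_j$, and the second is at least $\sqrt\sigma$. Hence

$$V_{ij}\ge-b\,w_{ij}(t_i+t_j),\qquad t_i=E_i-\tfrac12\sqrt\sigma\ge0 .\tag{16}$$

We now group the terms by particle, as in the bounds of Anderson and Lévy-Leblond [24]. The $S_i$ do not commute with each other. Each of them, however, commutes with $t_i$ and preserves the color singlets. Equation (4) therefore gives

$$M-n\sqrt\sigma\ge\sum_it_i\,(1-bS_i)\ge(1-\kappa b)\sum_it_i\ge0 .\tag{17}$$

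In the front form we take instead

$$t_i=\frac{\mathbf k_i^2+1-\sigma/4+\sigma\left(\frac12-nx_i\right)^2}{x_i}\ge0 .$$

Their sum is the free part of Eq. (14) minus $n^2\sigma$. The kinematic identity

$$\frac{1+\mathbf k_i^2}{x_i}+\frac{1+\mathbf k_j^2}{x_j}=\frac{s_{ij}+(\mathbf k_i+\mathbf k_j)^2}{x_{ij}}$$

gives

$$t_i+t_j=\frac{s_{ij}-\sigma+(\mathbf k_i+\mathbf k_j)^2+\sigma(1-nx_{ij})^2}{x_{ij}}\ge\frac{s_{ij}-\sigma}{x_{ij}} .\tag{18}$$

Thus $v_{ij}/x_{ij}\ge-bw_{ij}(t_i+t_j)$, and Eq. (17) holds with $M^2-n^2\sigma$ on the left. This completes the proof. It covers all color, spin and orbital states, so it applies in particular to the antisymmetric ones.

Let $M_2(g)$ be the lowest $q\bar q$ mass, equal to 2 if the pair is unbound. The loops are linear in $g$, so $\sigma=M_2^2(\kappa g)$ satisfies $\kappa B_1(\sigma)\le1$. As long as this $\sigma$ is nonnegative, Eq. (15) becomes

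$$M(g)\ge n\,M_2(\kappa g).\tag{19}$$

For baryonia this is $M(g)\ge3M_2(5g/3)$. At fixed $n$ and $N_c\to\infty$ the bound tends to the $n$-meson threshold.

**Optimality.** *For every $n$, $N_c$, $\sigma$ and $b>1/\kappa$, there is a finite-rank pair interaction obeying Eq. (12) for which the spectrum of the operator (14) extends below $n^2\sigma$.*

To show this, take

$$v_{ij}=-b\,w_{ij}\,(s_{ij}-\sigma)^{1/2}K\,(s_{ij}-\sigma)^{1/2},$$

where $K$ is a rotationally invariant projector of finite rank on the relative motion. Equation (12) holds because $K\le1$. In any fixed smooth state of compact support, the expectation value of $M^2$ tends to its value for $K=1$ as $K$ increases to the identity.

Choose the color singlet that is symmetric in the quarks and in the antiquarks. All $Q_{ij}$ vanish on it, so $S_i=\kappa$. Choose the remaining factor of the wave function antisymmetric and concentrated near $x_i=1/(2n)$, with $\mathbf k_i=\mathbf k\ne0$ for quarks and $\mathbf k_i=-\mathbf k$ for antiquarks.

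At this point Eq. (18) is an equality for every $q\bar q$ pair, and all $t_i$ have the same value $t>0$. The expectation value of $M^2-n^2\sigma$ therefore approaches $2nt(1-\kappa b)<0$. It is already negative for a sufficiently narrow packet and a sufficiently large finite rank.

## IV. Calculation results.

The integrals (1) are elementary. Put $u=\sqrt{1-4/\Lambda}$, $L=\ln\frac{1+u}{1-u}$ and $a=\sqrt{4/\sigma-1}$. The substitution $s'=4/(1-z^2)$ gives

$$\begin{aligned}B_1(\sigma)&=\frac g{3\pi}\left[\Lambda u-2L+(\sigma-2)F(\sigma)\right],\\ B_2(\sigma)&=\frac g{9\pi}\left[\Lambda u-2L+(\sigma+2)F(\sigma)\right],\end{aligned}\qquad F(\sigma)=L-2a\arctan\frac ua .\tag{20}$$

The parameters of Ref. [11] are $\Lambda=11$, $g=0.314$ and $m=410$ MeV. The values we need are listed in Table I.

At threshold,

$$B_1(4)=\frac{g\sqrt{77}}{3\pi}=0.292 .\tag{21}$$

This is below $0.327$, so by Eq. (11) the complete algebraic equations have no pole with $0\le s\le36$. It is also below $3/5$, so Eq. (15) gives

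$$M\ge6m=2460\ \text{MeV}\tag{22}$$

in the exact theory. **None of the 16 masses of Ref. [11] survives in either treatment.** Equation (22) holds for all $g\le0.644$.

The conclusion does not depend on how the vertex functions are treated. Holding $G_1^2$ fixed at $s_0$ gives $B_1\le0.22$. Even replacing it by its upper limit $8g/3$ gives $B_1(4)=0.44$, still below $3/5$.

The poles are not lost through our evaluation of the denominators at $s_0$. To check this, apply the same step to Eqs. (13)–(17) of Ref. [11] for $IJ=33$, with angular averages normalized to unity. Put $y=B_2/(1-B_2)$ and $y'=B_4/(1-B_4)$. Up to a term of fifth order, the pole condition is

$$(1-2y')(1-4y-4y'^2)=24\,yy' .$$

Its root is $B_2=0.138$. This corresponds to $s_0=3.634$ and $M\approx2265$ MeV, close to the published 2290 MeV. With the projectors restored, the same state requires $B_2=0.397$, whereas $B_2$ never exceeds $0.195$.

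Flavor symmetry gives independent evidence that the published equations are incomplete. The pair amplitudes do not act on flavor, so $uuu\bar u\bar u\bar u$ and $uuu\bar d\bar d\bar d$ must have identical spectra. Equations (5), (13) and (14) respect this. Reference [11] lists 1973 and 2067 MeV for their $J=0$ states, with a quoted error of 1 MeV.

A change of coupling does not recover $X(1835)$. The model assumes that no pair is bound, which means $B_1(4)\le1$. Table I then gives $B_1(2.8)\le0.5547/0.9311<3/5$, so

$$M\ge3\sqrt{2.8}\;m>2058\ \text{MeV}\tag{23}$$

for every admissible $g$. The ratio $B_1(2.8)/B_1(4)$ is a weighted average of the increasing function $(s'-4)/(s'-2.8)$. It therefore grows with the cutoff, and Eq. (23) holds for all $\Lambda\le11$. At $\Lambda=11$ a state at 1835 MeV would need $g>1.22$, but the $q\bar q$ pair already binds at $g=1.074$.

The algebraic equations (5) do develop poles at larger $g$. A pole requires $B_1(s_0)>0.327$, and the hidden-color $J=3$ pole is present when $B_2(s_0)=0.3545$. These conditions give the intervals in Table II. Both intervals lie entirely in the region excluded by Eq. (15). Thus the leading-singularity approximation overbinds relative to the pair Hamiltonians even when the recoupling is exact.

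The nonrelativistic Hall–Post condition $b\le1/3$ already suggests Eq. (22), but it does not apply to the operators (13) and (14). If the color projectors are replaced by unity in our relativistic proof, then $S_i=4$, and $4B_1(4)>1$ gives no conclusion at threshold. The sum rule (4) is what decides the question.

Adding a nonnegative term to the operator (13), such as a string potential or repulsion in the sextet and octet channels, preserves the bound. More generally, at $g=0.314$ an extra interaction $U$ can produce a state at 1835 MeV only if $\langle U\rangle\le-625$ MeV in that state. This measures the attraction that is missing from the pair amplitudes.

The scope of these results is limited in three ways. First, we do not claim that the cut-off dispersion equations are equivalent to a pair Hamiltonian, which is why the two were treated separately. Second, $\kappa$ is optimal over the interactions obeying Eq. (12), and the particular vertices (2) may bind only at a still larger coupling. Third, we predict no new masses. The interpretation of $X(1835)$ as a $p\bar p$ molecule, or as a resonance in a confining model [4, 7], is not excluded.

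**Table I.** Loop functions from Eq. (20) at $\Lambda=11$, where $\Lambda u=8.7750$ and $L=2.1846$.

| $\sigma$ | Meaning | $F$ | $B_1/g$ | $B_2/g$ |
|---|---|---|---|---|
| 2.2257 | $3m\sqrt\sigma=1835$ MeV | 0.8825 | 0.4886 | 0.2877 |
| 2.8 | $3m\sqrt\sigma=2058$ MeV | 1.0278 | 0.5547 | 0.3303 |
| 2.9354 | $s_0$ for 1835 MeV | 1.0716 | 0.5738 | 0.3429 |
| 3.634 | $s_0$ for 2265 MeV | 1.4280 | 0.7150 | 0.4404 |
| 4 | threshold | 2.1846 | 0.9311 | 0.6194 |

**Table II.** Coupling needed for baryonium poles at $\Lambda=11$ and $m=410$ MeV. Reference [11] uses $g=0.314$.

| | Complete algebraic equations (5) | Exact theory (13), (14) |
|---|---|---|
| First pole below $6m$ | $0.35<g<0.58$ | $g>0.644$ |
| Lowest pole at 1835 MeV | $0.56<g<1.04$ | $g>1.22$ |
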